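\documentclass[amsmath,amssymb,nobibnotes]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\begin{document}
\title{Speed limits on information scrambling from the classical dynamics of a Hermitian matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gnutzmann and Smilansky attached to every Hermitian matrix \(H\) a classical Markov map with a Lyapunov exponent \(\Lambda(E)\), and proposed that this exponent signals quantum information scrambling. We prove that it limits the scrambling produced by the true evolution \(e^{-iHt}\). Converted to physical time and averaged over energy, the exponent has a closed form \(\bar\lambda\). For every \(H\) and all times, the mean participation entropy is at most \(\log2+2b\bar\lambda|t|\), with \(b=0.6627\ldots\), and this bounds the decay of an out-of-time-ordered correlator. When no coupling dominates a row we obtain rate bounds with optimal constants, one of them valid in any energy window, and a converse at bounded degree. The conductances of the classical map give a second speed limit, which improves with disorder. When each coupling is less than a quarter of the total in its row, they also determine the variance of the exponent exactly and the spectral gap up to a bounded factor. A limit law for the gap of Wigner matrices follows.
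\end{abstract}

\maketitle

\section{Introduction}

A quantum system scrambles information when states that are simple in the observer's basis spread over many basis states. The process is usually followed through entropies or out-of-time-ordered correlators (OTOC) \cite{Larkin,MSS}, and it is constrained by speed limits such as that of Lieb and Robinson \cite{LR}. In classical mechanics the corresponding constraint is Ruelle's inequality: entropy is not produced faster than the positive Lyapunov exponents allow \cite{Ruelle}. A Hamiltonian given only as a matrix has no limit \(\hbar\to0\) from which such exponents could be taken.

Gnutzmann and Smilansky \cite{GS} supplied an exponent for this situation. They started from a unitary map \(U(E)\) on the directed edges of the graph of \(H\) \cite{GStrace}, passed to the Markov map \(B(E)\) of its squared amplitudes, and defined \(\Lambda(E)\) as the rate at which that map loses information. The link to scrambling was put forward as a suggestion, supported by examples and by an approximate treatment of an OTOC of \(U(E)\). With Kurnosov \cite{KGS} they later evaluated the exponent, its variance and the spectral gap for five ensembles, using simulations and analytical, partly mean-field, estimates. That paper defers the theory of entropy evolution and of the spectrum of \(B\). We know of no earlier theorem that relates \(\Lambda(E)\) to the dynamics generated by \(H\) itself.

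The main aim of this note is to prove such a theorem for an arbitrary Hermitian matrix. It takes the form of a quantum Ruelle inequality. We then show that the classical map contains more than its exponent. It defines a resistor network on the vertices, which gives a stronger speed limit in disordered systems and controls the classical relaxation.

Several tools are borrowed. The entropy estimate in Step 2 is a variant of Hamazaki's speed limits on graphs \cite{Hamazaki}, and its constant comes from the two-level problem solved in \cite{Dur,SNS}. Coherence was bounded by the length of a unitary path in \cite{Bu}. The relation of projector OTOCs to participation ratios appears in \cite{BIS,Anand}, and Step 4 uses a regularised Schrieffer--Wolff rotation \cite{SW}. Examples follow the general theory, and the last section returns to the OTOC of \(U(E)\).

\section{The classical dynamics of a matrix and the limits it sets on scrambling}

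Let \(H\) be a \(V\times V\) Hermitian matrix, \(V\ge2\). Its non-zero off-diagonal entries define a graph, assumed connected, with degrees \(d_v\) and \(D=\sum_vd_v\) directed edges. For adjacent vertices put
\[
h_{vw}=|H_{vw}|,\qquad \Gamma_v=\sum_{w\ne v}h_{vw},\qquad p_{vw}=h_{vw}/\Gamma_v .
\]
The directed edge \((vw)\) arrives at \(v\) from \(w\). We set \(\hbar=1\) and use natural logarithms. The argument has five steps.
\begin{itemize}
\item[\textbf{Step 1}] The exponent is converted to physical time and its energy average is computed.
\item[\textbf{Step 2}] This average is shown to limit entropy growth and OTOC decay under \(e^{-iHt}\).
\item[\textbf{Step 3}] The local exponents are shown to limit the loss of information in an energy window.
\item[\textbf{Step 4}] The conductances of the map give a limit that is sensitive to disorder.
\item[\textbf{Step 5}] The same conductances give the spectral gap and the variance.
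\end{itemize}

\noindent\textbf{Step 1: Physical time and a sum rule}\\
The quantum Poincar\'e map of \cite{GS} is \(U(E)=P\bigoplus_v\sigma^{(v)}\). Here \(P\) reverses the directed edges and
\begin{equation}
\sigma^{(v)}=i-\frac{2\,\chi_v\chi_v^\dagger}{H_{vv}-E-i\Gamma_v},\qquad |(\chi_v)_w|^2=h_{vw}.
\label{sigma}
\end{equation}
Write \(x_v=(E-H_{vv})/\Gamma_v\), \(\kappa_v=4/(1+x_v^2)\) and \(c_{vw}=\kappa_vp_{vw}\). Squaring the entries of \(U\) gives \(B=PM\), where \(M\) is symmetric and bistochastic, with blocks
\begin{equation}
M^{(v)}_{w'w}=(1-c_{vw})\,\delta_{w'w}+\kappa_v\,p_{vw'}\,p_{vw}.
\label{M}
\end{equation}
The edge, vertex and mean Lyapunov exponents of \cite{GS} are
\[
\Lambda_{vw}=-\sum_{w'}M^{(v)}_{w'w}\log M^{(v)}_{w'w},\qquad
\Lambda_v=\frac1{d_v}\sum_w\Lambda_{vw},\qquad
\Lambda=\frac1D\sum_vd_v\Lambda_v .
\]

These are rates per step of the map. The duration of a step is provided by the Wigner--Smith delay \cite{Smith},
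\[
\tau_v(E)=\frac{d}{dE}\arg\det\sigma^{(v)}=\frac{\kappa_v}{2\Gamma_v},\qquad \int\tau_v\,\frac{dE}{2\pi}=1 .
\]
As in Abramov's formula for flows \cite{Abramov}, we divide entropy by mean duration and define
\begin{equation}
\lambda_v(E)=\frac{d_v\Lambda_v}{\tau_v},\qquad
\lambda(E)=\frac{D\Lambda}{\sum_v\tau_v},\qquad
\bar\lambda=\frac{D}{2\pi V}\int_{-\infty}^{\infty}\Lambda(E)\,dE .
\label{lambdas}
\end{equation}
Thus \(\bar\lambda\) is the average of \(\lambda(E)\) over the smooth density of states \(\sum_v\tau_v/(2\pi V)\).

The integral can be done exactly. With \(m_{vw}=\min(p_{vw},1-p_{vw})\), we have \(\bar\lambda=V^{-1}\sum_vs_v\), where
\begin{equation}
s_v=\int d_v\Lambda_v\,\frac{dE}{2\pi}
=\Gamma_v\sum_w\left[2m_{vw}+4p_{vw}(1-p_{vw})\log\frac{1-m_{vw}}{p_{vw}}\right].
\label{sumrule}
\end{equation}
To derive this, use \(dE=\Gamma_v\,dx\) and the standard integrals, for \(r\ge0\),
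\[
\int_{-\infty}^{\infty}\frac{\log(x^2+r^2)}{x^2+1}\,dx=2\pi\log(1+r),\qquad
\int_{-\infty}^{\infty}\log\frac{x^2+1}{x^2+r^2}\,dx=2\pi(1-r).
\]
An off-diagonal entry \(4pp'/(1+x^2)\) of \eqref{M} contributes \(-4\pi pp'\log(pp')\) to the \(x\)-integral. These terms add up to \(-8\pi\sum_wp(1-p)\log p\). A diagonal entry equals \((x^2+r^2)/(x^2+1)\) with \(r=1-2m\), and contributes \(4\pi m+8\pi p(1-p)\log(1-m)\). Their sum gives \eqref{sumrule}.

Call an edge \textit{dominant at} \(v\) if \(p_{vw}>1/2\). A vertex has at most one dominant edge. The logarithm in \eqref{sumrule} lies between \(0\) and \(\log(1/p_{vw})\), so
\begin{equation}
\Gamma_v(2+4\log d_v)\ \ge\ s_v\ \ge\
\begin{cases}
2\Gamma_v&\text{if no edge is dominant at }v,\\
4(\Gamma_v-h_{vw})&\text{if }\{v,w\}\text{ is dominant at }v.
\end{cases}
\label{sbounds}
\end{equation}

\noindent\textbf{Step 2: The Lyapunov exponent as a speed limit}\\
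For a unitary matrix \(W\) let \(S(W)=-V^{-1}\sum_{u,v}|W_{vu}|^2\log|W_{vu}|^2\). Then \(S(t)=S(e^{-iHt})\) is the participation entropy of an evolved basis state, averaged over the initial state. With \(\Pi_v=|v\rangle\langle v|\), the corresponding OTOC is
\[
F(t)=\frac1V\sum_{u,v}\operatorname{tr}\big[\Pi_u(t)\Pi_v\Pi_u(t)\Pi_v\big]
=\frac1V\sum_{u,v}\big|(e^{-iHt})_{vu}\big|^4 .
\]
Jensen's inequality gives \(F(t)\ge e^{-S(t)}\). We also need the largest rate at which \(H\) can produce entropy from an orthonormal set of initial states, and one constant:
\[
R(H)=\max_{W_0\ \mathrm{unitary}}\frac{d}{dt}S(e^{-iHt}W_0)\Big|_{t=0},
\qquad b=\max_{s>0}\frac{s}{\cosh s}=0.6627\ldots
\]

\begin{theorem}\label{thm1}
(a) For every Hermitian \(H\) and every \(t\),
\begin{equation}
S(t)\le\log2+2b\bar\lambda|t|,\qquad F(t)\ge\tfrac12\,e^{-2b\bar\lambda|t|}.
\label{main}
\end{equation}
(b) Suppose that no edge is dominant, and let \(d=\max_vd_v\). Then \(|dS/dt|\le b\bar\lambda\), \(F(t)\ge e^{-b\bar\lambda|t|}\), and
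\begin{equation}
\frac{b\bar\lambda}{(d+1)(1+2\log d)}\le R(H)\le b\bar\lambda .
\label{capacity}
\end{equation}
\end{theorem}

Part (a) implies that full scrambling, \(S\sim\log V\), takes a time at least of order \(\bar\lambda^{-1}\log V\). Part (b) shows that at bounded degree \(\bar\lambda\) measures the scrambling capacity of \(H\) up to constants independent of \(V\). Both parts rest on the following estimate.

\begin{lemma}
Let \(i\,dW/ds=XW\), with \(X\) Hermitian and \(\sum_{u,v}|W_{vu}|^2=1\). Partition the vertices into cells, and let \(C(v)\) be the cell of \(v\). Put \(\rho_{Cu}=\sum_{v\in C}|W_{vu}|^2\), \(n_C=\sum_u\rho_{Cu}\) and \(\mathcal H=-\sum_{C,u}\rho_{Cu}\log\rho_{Cu}\). Then
\begin{equation}
\left|\frac{d\mathcal H}{ds}\right|\le2b\sum_{\{v,w\}:\,C(v)\ne C(w)}|X_{vw}|\,\big(n_{C(v)}+n_{C(w)}\big).
\label{lemma}
\end{equation}
\end{lemma}

\begin{proof}
Fix \(u\). The currents \(J_{vw}=2\operatorname{Im}(\overline{W_{vu}}X_{vw}W_{wu})\) are antisymmetric and satisfy \(d|W_{vu}|^2/ds=\sum_wJ_{vw}\). A pair in different cells, with weights \(\rho\) and \(\rho'\), therefore contributes \(-J_{vw}\log(\rho/\rho')\) to \(d\mathcal H/ds\). Cells of weight zero contribute nothing, because \(|z|^2\log|z|^2\) is continuously differentiable with zero gradient at \(z=0\). We have \(|J_{vw}|\le2|X_{vw}|\sqrt{\rho\rho'}\). Writing \(\rho/\rho'=e^{2y}\),
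\[
\sqrt{\rho\rho'}\,\big|\log(\rho/\rho')\big|=(\rho+\rho')\frac{|y|}{\cosh y}\le b(\rho+\rho').
\]
Summing over \(u\) and over pairs gives \eqref{lemma}.
\end{proof}

For unitary \(W\), applying the lemma to \(W/\sqrt V\) with one vertex per cell gives
\begin{equation}
\left|\frac{dS(W)}{ds}\right|\le\frac{2b}{V}\sum_v\sum_{w\ne v}|X_{vw}| .
\label{lipschitz}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
(b) The upper bounds follow from \eqref{lipschitz} and \(s_v\ge2\Gamma_v\).

For the lower bound we use Vizing's theorem \cite{Vizing}: the edges of a simple graph of maximal degree \(d\) split into \(d+1\) matchings. One of them has total weight \(\sum h_{vw}\ge\sum_v\Gamma_v/(2d+2)\). On each of its edges choose a state whose populations have the optimal ratio in the lemma, and whose phase drives the largest current towards the emptier vertex. This state produces entropy at the rate \(2bh_{vw}\). So does the orthogonal state on the same edge, in which populations and current are both reversed. Complete these states to \(W_0\) with the unmatched basis vectors, which contribute zero. Then \(R\ge2b\sum_v\Gamma_v/[V(d+1)]\), and the upper bound in \eqref{sbounds} gives \eqref{capacity}.

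(a) The edges that are dominant at both ends are disjoint. Make each of them a cell and leave all other vertices single. Let \(k_v\in\{1,2\}\) be the size of the cell of \(v\). Since \(k_v=2\) requires a dominant edge at \(v\), \eqref{sbounds} gives
\[
s_v\ge2k_v\sum_{w:\,p_{vw}\le1/2}h_{vw}.
\]
An edge between two cells is non-dominant at one end at least. If it is dominant at the other end, that end is a single vertex. In either case \(k_v+k_w\) is at most twice the sum of the cell sizes at its non-dominant ends. Hence \(\sum h_{vw}(k_v+k_w)\le\sum_vs_v=V\bar\lambda\), where the first sum runs over edges between cells.

For \(W=e^{-iHt}/\sqrt V\) we have \(n_{C(v)}=k_v/V\), so the lemma gives \(|d\mathcal H/dt|\le2b\bar\lambda\). Initially \(\mathcal H=\log V\). Resolving cells of at most two vertices adds at most \(\log2\) to an entropy, so \(S(t)\le\mathcal H(t)-\log V+\log2\). This proves \eqref{main}.
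\end{proof}

The additive constant is needed. A two-level system has \(\Lambda(E)\equiv0\), and at resonance its entropy reaches \(\log2\).

\medskip
\noindent\textbf{Step 3: Energy windows and local exponents}\\
Let \(f\) be any function with \(\operatorname{tr}|f|^2(H)=1\). For example, \(|f|^2(H)\) may be a Gibbs state or a microcanonical state of any width. Define a joint distribution of initial and final vertices by
\[
\pi_t(v,u)=\big|\langle v|e^{-iHt}f(H)|u\rangle\big|^2 .
\]
At all times both marginals equal the occupations \(n_v=\langle v||f|^2(H)|v\rangle\). The mutual information \(I(t)\) of \(\pi_t\) measures how much the final vertex reveals about the initial one. For \(0<p<1/2\) put
\[
\ell(p)=4(1-p)\log\frac1{2p}+\frac{(1-2p)^2}{p}\log\frac1{1-2p}.
\]

\begin{theorem}\label{thm2}
Let \(p_*=\max p_{vw}<1/2\). For every \(f\), \(t\) and \(E\),
\begin{equation}
\left|\frac{dI}{dt}\right|\le\frac{2b}{\ell(p_*)}\sum_vn_v\,\lambda_v(E).
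\label{ruelle}
\end{equation}
For \(p_*\le1/3\) the prefactor is smaller than \(0.92\).
\end{theorem}

So for \(p_*\le1/3\), information is never lost faster than the local Lyapunov exponent averaged over the quantum state.

\begin{proof}
The marginals are constant, so \(dI/dt=-d\mathcal H/dt\) for \(W=e^{-iHt}f(H)\) and single-vertex cells. The lemma gives \(|dI/dt|\le2b\sum_vn_v\Gamma_v\). It remains to show that
\begin{equation}
\lambda_v(E)\ge\ell(p_*)\,\Gamma_v .
\label{local}
\end{equation}
The entries \eqref{M} are affine in \(\kappa_v\in[0,4]\). Hence \(d_v\Lambda_v\) is a concave function of \(\kappa_v\) that vanishes at zero, and \(\lambda_v=2\Gamma_vd_v\Lambda_v/\kappa_v\) is smallest at \(\kappa_v=4\). At that value, a column of \(M^{(v)}\) with \(p_{vw}=p\) has diagonal entry \((1-2p)^2\). Its other entries are at most \(4pp_*\) and add up to \(4p(1-p)\). Therefore
\[
\frac{\Lambda_{vw}}{2p}\ge2(1-p)\log\frac1{4pp_*}+\frac{(1-2p)^2}{p}\log\frac1{1-2p}.
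\]
Both terms are positive and decreasing for \(0<p\le p_*\). For the second, put \(y=2p\) and use \(-y^{-1}(1-y)\log(1-y)=1-\sum_{k\ge1}y^k/[k(k+1)]\). The right side is thus at least its value \(\ell(p_*)\) at \(p=p_*\). Summing over \(w\) gives \(d_v\Lambda_v\ge2\ell(p_*)\) at \(\kappa_v=4\), which proves \eqref{local}. Finally, \(\ell\) is decreasing and \(\ell(1/3)=1.447\ldots\)
\end{proof}

Inequality \eqref{local} also explains, in one direction, the observation of \cite{GS} that local exponents follow the eigenvectors. A normalised eigenvector \(\phi\) with eigenvalue \(E\) obeys \(|x_v\phi_v|\le(1-|\phi_v|^2)^{1/2}\), by the eigenvalue equation and the Cauchy--Schwarz inequality. Hence
\[
|\phi_v|^2\le\frac{\kappa_v}{4}\le\frac{d_v\Lambda_v(E)}{2\ell(p_*)} .
\]

\noindent\textbf{Step 4: Conductances and a limit that improves with disorder}\\
By \eqref{sumrule}, \(\bar\lambda\) does not depend on the diagonal of \(H\), so it cannot detect the slowing caused by detuning. The classical map does detect it.

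When all \(c_{vw}\le1\), Eq.~\eqref{M} has a simple reading. A particle arriving along \((vw)\) is captured with probability \(c_{vw}\) and is otherwise reflected. A captured particle leaves towards \(w'\) with probability \(p_{vw'}\). Summing over repeated reflections, the stationary rate of a capture at \(v\) followed by one at \(w\) is \(g_{vw}/D\), where
\[
g_{vw}=\left(c_{vw}^{-1}+c_{wv}^{-1}-1\right)^{-1}.
\]
We call \(g_{vw}\) the conductance of the edge. The series conductance \(g^0_{vw}=(c_{vw}^{-1}+c_{wv}^{-1})^{-1}\) is positive for every \(H\) and \(E\), and \(g^0\le g\le2g^0\) in the case just described.

Put \(\delta_{vw}=H_{vv}-H_{ww}\) and \(\Gamma_{vw}=\Gamma_v+\Gamma_w\). Since \(1/g^0\) is quadratic in \(E\), completing the square gives \(\int g^0_{vw}\,dE/2\pi=2h_{vw}\sqrt{\Gamma_v\Gamma_w}\,(\Gamma_{vw}^2+\delta_{vw}^2)^{-1/2}\). Define
\begin{equation}
\omega=\frac1V\sum_{(vw)}\frac{\Gamma_{vw}}{2\sqrt{\Gamma_v\Gamma_w}}\int g^0_{vw}\,\frac{dE}{2\pi}
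=\frac1V\sum_{(vw)}\frac{h_{vw}\Gamma_{vw}}{\sqrt{\Gamma_{vw}^2+\delta_{vw}^2}} .
\label{omega}
\end{equation}
If all \(\Gamma_v\) are equal, \(\omega\) is the energy-integrated series conductance per vertex.

\begin{theorem}\label{thm3}
For every Hermitian \(H\) and every \(t\), \(S(t)\le b+4b\omega|t|\) and \(F(t)\ge e^{-b-4b\omega|t|}\).
\end{theorem}

\begin{proof}
Split \(H=H_0+Y\) into diagonal and off-diagonal parts, and write \(|X|_1=\sum_{v,w}|X_{vw}|\). Define an anti-Hermitian matrix by
\[
Z_{vw}=\frac{H_{vw}\,\delta_{vw}}{\Gamma_{vw}^2+\delta_{vw}^2}.
\]
Then \(|Z_{vw}|\le h_{vw}/(2\Gamma_{vw})\le h_{vw}(\Gamma_v^{-1}+\Gamma_w^{-1})/8\), so \(|Z|_1\le V/4\). The absolute row and column sums of \(Z\) are at most \(1/2\), so \(|e^{sZ}Xe^{-sZ}|_1\le e^s|X|_1\) for \(s\ge0\).

Taylor's formula for \(H'=e^ZHe^{-Z}\) reads
\[
H'-H_0=Y_0+\int_0^1e^{sZ}[Z,Y_s]e^{-sZ}\,ds,\qquad Y_s=Y+(1-s)[Z,H_0].
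\]
Here \([Z,H_0]_{vw}=-H_{vw}\delta_{vw}^2/(\Gamma_{vw}^2+\delta_{vw}^2)\). Thus \(|(Y_s)_{vw}|\le h_{vw}\), and \(|[Z,Y_s]|_1\le\sum_{(vw)}|Z_{vw}|\Gamma_{vw}\). It follows that
\[
|H'-H_0|_1\le\sum_{(vw)}h_{vw}\Gamma_{vw}\,\frac{\Gamma_{vw}+(e-1)|\delta_{vw}|}{\Gamma_{vw}^2+\delta_{vw}^2}\le2V\omega ,
\]
by the Cauchy--Schwarz inequality and \(1+(e-1)^2<4\).

Now build \(e^{-iHt}=e^{-Z}e^{-iH't}e^Z\) from the identity by three successive evolutions, and apply \eqref{lipschitz} to each. This gives \(S(t)\le(2b/V)\,(2|Z|_1+2V\omega|t|)\le b+4b\omega|t|\).
\end{proof}

\noindent\textbf{Step 5: The spectral gap and the variance}\\
In this step the graph is not bipartite and \(c_*=\max c_{vw}<1\). The second condition holds at all energies if \(p_*<1/4\). All entries \eqref{M} are then positive and \(B\) is mixing. Its gap \(\gamma\) is one minus the largest modulus of an eigenvalue other than \(1\).

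Put \(\eta_{vw}=c_{vw}/(2-c_{vw})\) and \(\eta_*=\max\eta_{vw}\). Fix an orientation of each undirected edge \(e=\{v,w\}\) and let \(\eta_e=\eta_{vw}+\eta_{wv}\). For a real function \(y\) on the vertices let \(y_e^\pm=(\eta_{vw}y_v\pm\eta_{wv}y_w)/\eta_e\). Define
\[
T_{\rm edge}=\max_e\frac1{\eta_e},\qquad
T_+=\max_y\frac{\min_a\sum_e(y_e^+-a)^2}{\frac12\sum_eg_e(y_v-y_w)^2},\qquad
T_-=\max_y\frac{\sum_e(y_e^-)^2}{\frac12\sum_eg_e(y_v+y_w)^2},
\]
where \(y\) ranges over functions with non-zero denominator, and let \(T_{\rm net}=\max(T_+,T_-)\). The time \(T_{\rm edge}\) measures escape from the most isolated edge. The time \(T_{\rm net}\) measures relaxation across the network, and comes from symmetric eigenvalue problems of size \(V\) instead of \(D\).

\begin{theorem}\label{thm4}
Under these assumptions the spectrum of \(B\) is real, and
\begin{equation}
(1-\eta_*^2)\max(T_{\rm edge},T_{\rm net})\le\frac1\gamma-\frac12\le T_{\rm edge}+T_{\rm net}.
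\label{gap}
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{M}, \(1-c_*\le M\le1\). So \(B\) is similar to the symmetric matrix \(M^{1/2}PM^{1/2}\). It has \(D/2\) eigenvalues of each sign, all of modulus at least \(1-c_*\). Write the positive ones as \(\nu_j=(1-\theta_j)/(1+\theta_j)\), with \(0=\theta_1<\theta_2\le\dots\le\eta_*\).

We first compute \(N=(1-M)(1+M)^{-1}\). For a vector \(z\), put \(z'=(1+M)^{-1}z\) and \(j=Nz=(1-M)z'\). By \eqref{M}, \(j_{vw}=c_{vw}(z'_{vw}-y'_v)\) with \(y'_v=\sum_wp_{vw}z'_{vw}\), and \(\sum_wj_{vw}=0\). Since \(z=2z'-j\), we get \(j_{vw}=\eta_{vw}(z_{vw}-2y'_v)\). The currents sum to zero, so \(2y'_v\) is the \(\eta\)-weighted mean of \(z\) at \(v\). Hence
\begin{equation}
z\cdot Nz=\min_y\sum_{(vw)}\eta_{vw}(z_{vw}-y_v)^2,\qquad 0\le N\le\eta_* .
\label{N}
\end{equation}

Next let \(P_\pm=(1\pm P)/2\), \(0<\theta<1\) and \(\nu=(1-\theta)/(1+\theta)\). By Sylvester's law of inertia, the number of \(\theta_j>\theta\) equals the number of positive eigenvalues of \(\nu P-M=(1+\nu P)-(1+M)\). Both brackets are positive definite, so this matrix has the same inertia as
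\[
2(1+M)^{-1}-2(1+\nu P)^{-1}=N-\theta P_+-\theta^{-1}P_- .
\]
Its \(P_-\) block is negative definite. Taking the Schur complement, the number in question equals the number of eigenvalues above \(\theta\) of the form
\[
Q_\theta(z)=\max_{z'=P_-z'}\left[(z+z')\cdot N(z+z')-\theta^{-1}|z'|^2\right],\qquad z=P_+z .
\]
Choosing \(z'=0\) bounds \(Q_\theta\) from below, and allowing every \(z'\) bounds it from above:
\[
z\cdot Nz\le Q_\theta(z)\le z\cdot N(1-\theta N)^{-1}z\le\frac{z\cdot Nz}{1-\theta\eta_*}.
\]
Let \(\theta_j^0\) be the increasing eigenvalues of \(N\) compressed to the range of \(P_+\). Comparing the counting functions gives \(\theta_j(1-\theta_j\eta_*)\le\theta^0_j\le\theta_j\), and so
\begin{equation}
(1-\eta_*^2)\,\theta_j\le\theta_j^0\le\theta_j .
\label{compare}
\end{equation}

For \(z=P_+z\), completing the square on each edge in \eqref{N} gives
\[
z\cdot Nz=\min_y\Big[\sum_e\eta_e(z_e-y_e^+)^2+\tfrac12\sum_eg_e(y_v-y_w)^2\Big]=\min_y\,[\mathcal E_1+\mathcal E_2].
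\]
Now \(1/(2\theta_2^0)\) is the maximum of \(\min_a\sum_e(z_e-a)^2\) divided by \(z\cdot Nz\). By the triangle and Cauchy--Schwarz inequalities, the numerator is at most
\[
\left(\sqrt{T_{\rm edge}\mathcal E_1}+\sqrt{T_+\mathcal E_2}\right)^2\le(T_{\rm edge}+T_+)(\mathcal E_1+\mathcal E_2).
\]
The choice \(z_e=y_e^+\) gives a lower bound. Together, \(T_+\le1/(2\theta_2^0)\le T_{\rm edge}+T_+\).

For the negative eigenvalues replace \(P\) by \(-P\). Then \(y^+_e\) becomes \(y^-_e\), \(y_v-y_w\) becomes \(y_v+y_w\), and there is no zero mode to subtract. The same argument places the corresponding quantity \(1/(2\theta_1^0)\) between \(T_-\) and \(T_{\rm edge}+T_-\). Taking \(z\) on a single edge and \(y=0\) shows that it is also at least \(T_{\rm edge}\). Since \(1/(2\theta)=1/(1-|\nu|)-1/2\), Eq.~\eqref{compare} for the two signs gives \eqref{gap}.
\end{proof}

The network also gives the variance of the exponent. This is defined as \(\sigma_\Lambda^2=\lim_{n\to\infty}n^{-1}\operatorname{Var}\log\mathcal P_n\), where \(\mathcal P_n\) is the probability of a random trajectory of \(n\) steps. The expression in \cite{KGS} requires all left and right eigenvectors of \(B\). In fact one Laplace equation on the vertices is enough. Put
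\[
r_{vw}=\Lambda_{vw}-\Lambda,\qquad q_{vw}=g_{vw}\left[\frac{r_{vw}+r_{wv}}{c_{wv}}-r_{vw}\right],
\]
and let \(y\) solve \(\sum_wg_{vw}(y_v-y_w)=\sum_wq_{vw}\). A solution exists because \(q_{vw}+q_{wv}=r_{vw}+r_{wv}\), so the sources add up to zero. Then
\begin{equation}
\sigma_\Lambda^2=\frac1D\sum_{e',e}B_{e'e}\log^2B_{e'e}-\Lambda^2+\frac2D\sum_{(vw)}q_{vw}\left(\frac{r_{vw}}{c_{vw}}+y_v\right).
\label{variance}
\end{equation}

To see this, note that the first two terms are the variance of one increment of \(\log\mathcal P_n\). Because \(M\) is symmetric, two increments \(k+1\) steps apart have covariance \(D^{-1}r\cdot B^kPr\). The sum over \(k\ge0\) is \(D^{-1}r\cdot z\), where \((P-M)z=r\). With \(j=(1-M)z\), this equation is equivalent to
\[
z_{vw}=y_v+\frac{j_{vw}}{c_{vw}},\qquad \sum_wj_{vw}=0,\qquad j_{vw}-z_{vw}+z_{wv}=r_{vw}.
\]
Solving the two equations on each edge gives \(j_{vw}=q_{vw}-g_{vw}(y_v-y_w)\), and current conservation becomes the Laplace equation. In \(r\cdot z\), the coefficient of \(y_v\) from the edge \(\{v,w\}\) is \(r_{vw}-g_{vw}(r_{vw}/c_{vw}-r_{wv}/c_{wv})=q_{vw}\). This proves \eqref{variance}.

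\section{Instructive examples}

\noindent\textbf{Independent spins: the constants are optimal}\\
Take \(H=J\sum_{k=1}^d\sigma_x^{(k)}\), \(J>0\), in the \(\sigma_z\) basis. The graph is the \(d\)-cube, with \(\Gamma_v=dJ\) and \(p_{vw}=1/d\). The entropy \(S(t)\) is \(d\) times the binary entropy of \(\sin^2Jt\), so its largest slope is \(2bdJ\).

For \(d=2\) the sum rule gives \(\bar\lambda=4J\), and the upper bound in Theorem~\ref{thm1}(b) is attained. For \(d\ge3\) we have \(\lambda_v(0)=dJ\,\ell(1/d)\). With constant \(f\), \(I(t)=\log V-S(t)\), and \eqref{ruelle} is attained at \(E=0\). The constant in Theorem~\ref{thm2} is therefore optimal for every \(p_*=1/d\).

\medskip
\noindent\textbf{The Anderson model: conductances see the disorder}\\
Take hopping \(J\) on any \(d\)-regular graph, \(d\ge2\), and put \(\Gamma=dJ\). Let the diagonal entries be independent and uniform on an interval of length \(\Delta\). The density of \(\delta_{vw}\) is at most \(1/\Delta\) and is supported in \([-\Delta,\Delta]\). Equations \eqref{sumrule} and \eqref{omega} give
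\[
\bar\lambda=\Gamma\left[2+4\left(1-\tfrac1d\right)\log(d-1)\right],\qquad
\mathbb E\,\omega\le\frac{4\Gamma^2}{\Delta}\operatorname{arsinh}\frac{\Delta}{2\Gamma}.
\]
At strong disorder, Theorem~\ref{thm3} lowers the limiting rate by a factor of order \((\Gamma/\Delta)\log(\Delta/\Gamma)\), uniformly in \(V\) and in time.

The example also shows why the converse in \eqref{capacity} must allow general initial states. On a fixed graph the eigenvectors approach the basis vectors as \(\Delta\to\infty\). Then \(\sup_tS(t)\to0\), while \(\bar\lambda\) is unchanged. Hence \(\bar\lambda\) alone gives no lower bound on \(S(t)\).

\medskip
\noindent\textbf{Wigner matrices: a limit law for the gap}\\
Let the moduli \(h_{vw}\), \(v<w\), be independent copies of a positive variable \(h\) with mean \(\mu\) and finite fourth moment. Assume that \(\mathbb P(h\le x)\sim ax^\beta\) as \(x\to0\), with \(a,\beta>0\). The phases are arbitrary, and the diagonal entries are identically distributed with finite fourth moment. Let \(E=\epsilon\mu V\) with \(\epsilon\) bounded. Then, for \(s>0\),
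\begin{equation}
\lim_{V\to\infty}\mathbb P\left[\frac{\mu V(1+\epsilon^2)}{4}\left(\frac{aV^2}{2}\right)^{1/\beta}\gamma>s\right]=e^{-s^\beta}.
\label{weibull}
\end{equation}

All estimates in the proof hold with probability tending to one. By the fourth-moment inequality and a union bound, \(\Gamma_v=\mu V(1+o(1))\) uniformly in \(v\), and all entries of \(H\) are \(o(V)\). Hence \(c_*\to0\), and uniformly over the edges
\[
c_{vw},\ \eta_e=\frac{4h_{vw}}{\mu V(1+\epsilon^2)}\,(1+o(1)).
\]

Next we show that \(T_{\rm net}=O(V)\). Choose \(h_0>0\) with \(q=\mathbb P(h\ge h_0)>0\). The edges with \(h_{vw}\ge h_0\) form an Erd\H os--R\'enyi graph, on which \(g_e\ge\text{const}/V\). Its degrees are \(qV(1+o(1))\), and its adjacency matrix differs from its mean by \(O(\sqrt V)\) in norm \cite{FK}. The denominators in \(T_\pm\) are therefore at least \(\text{const}\cdot|y|^2\), where for \(T_+\) we may take \(y\) with zero mean. The numerators are at most \(V|y|^2\).

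The smallest modulus \(h_{\min}\) tends to zero, so \(T_{\rm edge}/V\to\infty\). The two sides of \eqref{gap} then agree asymptotically:
\[
\gamma=\frac{4h_{\min}}{\mu V(1+\epsilon^2)}\,(1+o(1)).
\]
Finally, \(\mathbb P(h_{\min}>x)=\mathbb P(h>x)^{V(V-1)/2}\), which gives \eqref{weibull}.

Inside the spectrum \(\epsilon\to0\). For the GOE, \(\gamma V^3/(4\pi)\) tends to a unit exponential variable, and for the GUE so does \(\pi\gamma^2V^4/128\). The gap distribution of these two ensembles is also studied in \cite{KGS}, and we claim no priority for them. What \eqref{weibull} adds is a proof for the whole class. It shows that the gap is fixed by the weakest matrix element, whereas the exponent is an average over all of them.

\section{Discussion and Outlook}

We close with \textbf{(a)} a comparison with the OTOC of the quantum Poincar\'e map and \textbf{(b)} the limitations of the results.

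\noindent\textbf{(a)} The argument in \cite{GS} works with \(U^n\) and neglects interference for \(n<D\), which replaces \(|(U^n)_{e'e}|^2\) by \((B^n)_{e'e}\). This step fails at large degree. As for Szegedy's quantum walks \cite{Szegedy}, Eq.~\eqref{sigma} shows that \(U=iP\) on the orthogonal complement of the \(2V\) vectors \(\chi_v\) and \(P\chi_v\). This complement is invariant under \(P\). Hence \(\operatorname{Re}\operatorname{tr}[(iP)^{-n}U^n]\ge D-4V\), and for \(D>4V\) convexity gives
\[
\frac1D\sum_e\big|(U^n)_{P^ne,\,e}\big|^2\ge\left(1-\frac{4V}{D}\right)^2\qquad\text{for all }n .
\]
For the adjacency matrix of the complete graph, a quantum particle thus stays on its initial edge with probability \(1-O(1/V)\) at all times. The classical particle has \(1/\gamma=O(V)\) at \(E=0\), by \eqref{gap}, and is equidistributed after \(O(V\log V)\ll D\) steps. Averaging over a time window cannot remove the difference. This accords with the low saturation entropy of \(U^n\) found in \cite{KGS}, and it is the reason for stating Theorems~\ref{thm1}--\ref{thm3} for \(e^{-iHt}\).

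\noindent\textbf{(b)} The classical map ignores the phases of \(H\), so the speed limits hold for every choice of phases and cannot benefit from cancellations. For a Gaussian matrix scaled to have a bounded spectrum, \(\bar\lambda\) grows like \(\sqrt V\log V\), and the limits are weak. A phase-sensitive exponent would be needed there. We have not shown that the factor \(2b\) in \eqref{main} is optimal, nor the dependence on \(d\) in the lower bound of \eqref{capacity}. Theorem~\ref{thm4} does not cover \(c_*\ge1\), which includes tridiagonal matrices inside their band. It also remains open whether Theorem~\ref{thm3} has a version for a single energy window.

\end{document}
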